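\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\H{{\mathbb H}}
\def\e{{\rm e}}\def\d{{\rm d}}\def\1{\mathbf 1}\def\Id{{\rm Id}}\def\T{{\rm T}}
\def\P{{\mathcal P}}\def\bR{{\mathbf R}}\def\pa{\partial}\def\wt{\widetilde}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}\def\Tr{\operatorname{Tr}}
\def\hgt{\operatorname{ht}}\def\Ai{\operatorname{Ai}}
\def\proof{\noindent\emph{Proof:} }\def\QED{\hfill{\bf Q.E.D.}\par\medskip}

\begin{document}
\begin{center}
{\Large\bf The Riemann--Hilbert problem of the multi--time Airy process and its large gap asymptotics}
\end{center}
\begin{center}
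Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bertola and Cafasso reduced the gap probabilities of the Airy process at several times to a Riemann--Hilbert problem. We simplify this reduction and then solve the problem in the large gap limit. The outcome is the left tail of the $n$--time distribution, multiplicative constant included, in terms of a rational curve. The formula is uniform in the separation of the times, which may stay fixed or grow at any rate. As applications we obtain a closed formula for two times, and the lower tail rate function for any number of times and arbitrary levels.
\end{abstract}
\tableofcontents

\section{Introduction and description of results}

The Airy process $\mathcal A(\tau)$ of Pr\"ahofer and Spohn \cite{PS,Jo} describes the top eigenvalue of Dyson's Brownian motion. Its joint distributions
\[
P(\tau,a)=\mathbb P\big(\mathcal A(\tau_1)\le a_1,\dots,\mathcal A(\tau_n)\le a_n\big),\qquad \tau_1<\dots<\tau_n,
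\]
are Fredholm determinants of the extended Airy kernel. Bertola and Cafasso \cite{BC} proved that they are also determinants of operators that are integrable in the sense of Its--Izergin--Korepin--Slavnov (IIKS) \cite{IIKS}, so that a Riemann--Hilbert problem (RHP) governs them. Girotti \cite{Gi} did the same for the Bessel process. Differential equations for $P$ are found in \cite{AvM,TW04,QR,BPS}.

For $n=1$ one knows much more than a representation. The Tracy--Widom distribution satisfies
\begin{equation}\label{TW}
P(0,-\sigma)=2^{1/24}\e^{\zeta'(-1)}\sigma^{-1/8}\e^{-\sigma^3/12}(1+o(1)),\qquad\sigma\to+\infty,
\end{equation}
as conjectured in \cite{TW94} and proved in \cite{DIK,BBD}. The extensions in \cite{CC,KM} and the large deviation principle of \cite{Zh} still concern a single time. For several times, \cite{AvM,Wi} give the expansion for distant times at fixed levels, and \cite{DDV} treats the upper tail. The lower tail under a parabolic barrier is studied in \cite{QRo} through the KP equation. We know of no analogue of \eqref{TW} for $n\ge2$.

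In this paper we carry the Airy theorem of \cite{BC} through to an evaluation of the determinant. We first replace its matrix kernel by a scalar trace--class kernel on $2n$ disjoint lines (Theorem \ref{thmK}). We then solve the RHP asymptotically and prove (Theorem \ref{main}) that
\begin{equation}\label{intro}
P(\tau,a)=\e^{n\zeta'(-1)}\prod_{j=1}^n\big(c_j\,|X'(r_j)|\big)^{-1/12}\,\e^{-I}\,\big(1+O(s^{-4/3})\big).
\end{equation}
Here $s$ is the size of the levels, and $c_j$, $X'(r_j)$, $I$ are explicit algebraic quantities. For two fixed times at distance $\tau$, for instance,
\[
\log\mathbb P\big(\mathcal A(0)\le-\sigma,\ \mathcal A(\tau)\le-\sigma\big)=-\frac{\sigma^3}{12}-\frac{9\cdot2^{1/3}}{128}\,\tau^{2/3}\sigma^{8/3}+O(\sigma^{7/3}),
\]
and Corollary \ref{two} gives all further terms down to $o(1)$. Formula \eqref{intro} concerns levels at which all $n$ constraints are felt with comparable strength, and time gaps of comparable sizes. For arbitrary levels we obtain the rate function (Corollary \ref{ldp}), but not the prefactor.

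The proof is a nonlinear steepest descent \cite{DZ}. Its main difficulty is that the RHP has size $n+1$ and a spectral curve with $2n$ complex branch points, which may collide. We never locate the Stokes lines. They are replaced by the Morse theory of one real function on a half--plane, in the spirit of the method of thimbles \cite{Ph}. That function is suggested by the complex Burgers description of limit shapes \cite{KO}. The prefactor in \eqref{intro} has the form of the genus one free energy of \cite{EKK}; we derive it directly.

\section{The Airy kernel}

The extended Airy kernel has entries
\[
A_{ij}(x,y)=\int_0^\infty \e^{-r(\tau_i-\tau_j)}\Ai(x+r)\Ai(y+r)\,\d r\qquad(i\ge j),
\]
with $\int_0^\infty$ replaced by $-\int_{-\infty}^0$ when $i<j$. Let $I_j$ be a finite union of intervals, bounded below, with finite endpoints $a_j^{(1)}<\dots<a_j^{(k_j)}$. Put $\theta(x,\mu)=\mu^3/3-x\mu$ and $\lambda_j=\lambda-\tau_j$. Let $\gamma_j^\pm$ be the lines $\re\lambda=\tau_j\pm\epsilon$, oriented upwards, with $0<2\epsilon<\min(\tau_{j+1}-\tau_j)$. In a space with basis $e_0$, $e_{j\ell}$ ($\ell\le k_j$), define
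\begin{align*}
\text{on }\gamma_j^+:&\quad \vec f=\e^{\frac12\theta(0,\lambda_j)}\sum_\ell(-1)^{\ell+1}\e^{-a_j^{(\ell)}\lambda_j}e_{j\ell},&2\pi i\,\vec g&=\e^{\frac12\theta(0,\lambda_j)}e_0,\\
\text{on }\gamma_j^-:&\quad \vec f=-\e^{-\frac12\theta(0,\lambda_j)}e_0,&2\pi i\,\vec g&=\e^{-\frac12\theta(0,\lambda_j)}\sum_\ell\e^{a_j^{(\ell)}\lambda_j}e_{j\ell}.
\end{align*}

\begin{theorem}\label{thmK}
The scalar kernel $K_A(\lambda,\mu)=\vec f^{\,\T}(\lambda)\vec g(\mu)/(\lambda-\mu)$ is of trace class on $L^2(\bigcup_j\gamma_j^\pm)$, and $\det(\Id-\chi_{\vec I}A\chi_{\vec I})=\det(\Id-K_A)$.
\end{theorem}

\begin{remark}
The kernel in \cite{BC} is $n\times n$ and requires a regularized determinant, because of the Gaussian part of $A$. Here that part is absorbed by the order of the contours, a device familiar from \cite{OR}.
\end{remark}

\proof Insert the contour integrals for $\Ai$ and integrate in $r$. In both cases
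\[
A_{ij}(x,y)=\frac1{(2\pi i)^2}\int_{\gamma_i^+}\d\mu\int_{\gamma_j^-}\d\lambda\,\frac{\e^{\theta(x,\mu_i)-\theta(y,\lambda_j)}}{\mu-\lambda}.
\]
So the transpose of $\chi_{\vec I}A\chi_{\vec I}$ is $\mathcal B\mathcal F\mathcal C$. Here $\mathcal F$ is the block of $K_A$ from $\bigcup\gamma_i^+$ to $\bigcup\gamma_j^-$, and $\mathcal B$, $\mathcal C$ are diagonal with Hilbert--Schmidt kernels $\e^{y\lambda_j-\theta(0,\lambda_j)/2}$ and $\e^{\theta(0,\mu_j)/2-x\mu_j}/2\pi i$. Integrating over $I_j$ shows that $\mathcal C\mathcal B$ is the opposite block of $K_A$. The two diagonal blocks of $K_A$ vanish. Writing $1/(\mu-\lambda)$ as a Laplace integral factors each block of $\mathcal F$ into two Hilbert--Schmidt operators. Hence $K_A$ is of trace class and $\det(\Id-K_A)=\det(\Id-\mathcal F\mathcal C\mathcal B)=\det(\Id-\mathcal B\mathcal F\mathcal C)$. \QED

\subsection{Riemann--Hilbert problem for the joint distribution}

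From now on $I_j=(a_j,\infty)$ and $F=\log P$. Put $b_j=a_j-\tau_j^2$ and
\[
q_0=-\lambda^3/3,\qquad q_j=q_0+\theta(a_j,\lambda_j)=-\tau_j\lambda^2-b_j\lambda+\text{const},\qquad Q={\rm diag}(q_0,\dots,q_n).
\]

\begin{problem}\label{RHP}
Find $\Gamma(\lambda)=\1+O(1/\lambda)$, analytic off the lines $\gamma_j^\pm$, with
\[
\Gamma_+=\Gamma_-(\1-\e^{q_j-q_0}E_{j0})\ \text{ on }\gamma_j^+,\qquad \Gamma_+=\Gamma_-(\1+\e^{q_0-q_j}E_{0j})\ \text{ on }\gamma_j^- .
\]
\end{problem}

The jump is $\1-2\pi i\vec f\vec g^{\,\T}$. By the IIKS theory (see \cite[App.~A]{BC}), the problem is solvable exactly when $P\ne0$, and the resolvent of $K_A$ equals $\vec g^{\,\T}\Gamma^{-1}\Gamma'\vec f$ on the diagonal. As in \cite{BC}, any variation $\delta$ of $(\tau,b)$ then satisfies
\begin{equation}\label{JMU}
\delta F=\text{the coefficient of $\lambda^{-1}$ at infinity in }\Tr(\Gamma^{-1}\Gamma'\,\delta Q).
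\end{equation}
Indeed, after a scalar conjugation the parameters enter $\vec f,\vec g$ on $\gamma_j^\pm$ only through the factor $\e^{\pm(q_j-q_0)/2}$. Jacobi's formula gives $\delta F=\sum_{j,\pm}\mp\int_{\gamma_j^\pm}\delta(q_j-q_0)\,\vec g^{\,\T}\Gamma^{-1}\Gamma'\vec f\,\d\lambda$. The jump of the trace in \eqref{JMU} is $-2\pi i$ times this integrand, so \eqref{JMU} follows from the Plemelj formula.

Let $V$ be a vector space with basis $u_0,\dots,u_n$, and put $v_k=u_k-u_{k-1}$. The \emph{strip bases} of $V$ are $(u_0,\dots,u_n)$ to the left of $\gamma_1^-$, and
\[
(u_{j-1},v_1,\dots,v_j,u_{j+1},\dots,u_n),\qquad (u_j,v_1,\dots,v_j,u_{j+1},\dots,u_n)
\]
in the strips immediately to the left and to the right of $\gamma_j^+$. The jump conditions say that an entire map $\Psi(\lambda):V\to\C^{n+1}$ sends the strip basis to the columns of $\Gamma\e^Q$. The \emph{sector bases} are
\[
(u_n,v_1,\dots,v_n),\qquad(u_0,v_1,\dots,v_n),\qquad(u_0,\dots,u_n)
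\]
for $|\arg\lambda|$ in $[0,\frac\pi3]$, $[\frac\pi3,\frac{2\pi}3]$, $[\frac{2\pi}3,\pi]$; we call them right, middle and left. The behaviour at infinity may be imposed in either system of bases. For large $\lambda$ they differ only in the middle sectors. There the transition matrix, conjugated by $\e^Q$, differs from $\1$ by terms $\e^{q_i-q_k}$ ($1\le i<k$), $\e^{q_i-q_0}$ to the right of $\gamma_i^+$, and $\e^{q_0-q_k}$ to the left of $\gamma_k^-$. All of these decay faster than any power.

\section{The large gap asymptotics}

By stationarity we take $\tau_1=0$. The levels will be parametrized by $c_1,\dots,c_n>0$, with $C=\sum c_j$. The function
\[
U=\frac12\sum_jc_j(w_j-\tau_j)^2+\sum_{j<k}c_jc_k\frac{\tau_k-\tau_j}{w_k-w_j},\qquad w_1<\dots<w_n,
\]
has Hessian at least ${\rm diag}(c_j)$ and tends to infinity at the boundary of its domain. Let $(w_j)$ be its minimizer. Writing $w_{jk}=w_j-w_k$ and $\tau_{jk}=\tau_j-\tau_k$, it is the ordered solution of
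\begin{equation}\label{weq}
w_j-\tau_j=\sum_{k\ne j}c_k\frac{\tau_{jk}}{w_{jk}^2}.
\end{equation}
The levels are
\begin{equation}\label{aeq}
a_j(\tau,c)=(w_j-\tau_j)^2-2C+2\sum_{k\ne j}c_k\frac{\tau_{jk}}{w_{jk}},
\end{equation}
and the spectral curve is
\[
L(w)=w-\sum_j\frac{c_j}{w-w_j},\qquad X(w)=w^2-2C-2\sum_j\frac{\tau_jc_j}{w-w_j}.
\]
Let $r_1,\dots,r_n$ be the zeros of $L'$ in the upper half--plane $\H$, with multiplicity. Finally set
\begin{gather*}
H_j=c_j^2\Big(1+2\sum_{k\ne j}\frac{c_k\tau_{jk}}{w_{jk}^3}\Big),\qquad
\wt H_j=H_j\Big(w_j-\sum_{k\ne j}\frac{c_k}{w_{jk}}\Big)+c_j^3\sum_{k\ne j}\frac{c_k\tau_{jk}}{w_{jk}^4},\\
I(\tau,c)=-\frac13\sum_j(b_jH_j+\tau_j\wt H_j).
\end{gather*}

\begin{theorem}\label{main}
Fix $n$ and $\delta_0\in(0,1)$. Suppose that
\begin{equation}\label{hyp}
\delta_0s\le c_j\le s,\qquad \delta_0T\le\tau_{j+1}-\tau_j\le T,\qquad T\ge\delta_0,
\end{equation}
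and let $a=a(\tau,c)$. Then \eqref{intro} holds as $s\to\infty$, uniformly in $\tau$, $c$ and $T$.
\end{theorem}

For $n=1$ we have $a=-2c$, $I=2c^3/3$ and $|X'(r)|=2\sqrt c$, which is \eqref{TW}.

\begin{cor}\label{two}
Define $\kappa\in(0,1)$ by $\sigma=\tau^2(1-\kappa)(8-5\kappa+\kappa^2)/(4\kappa^3)$. As $\sigma\to\infty$, uniformly for $\tau\ge\delta_0$,
\begin{multline*}
\mathbb P\big(\mathcal A(0)\le-\sigma,\ \mathcal A(\tau)\le-\sigma\big)=\e^{2\zeta'(-1)}\left(\frac{16\,\kappa^{17}}{\tau^{12}(1-\kappa)^6(3-\kappa)^2(4-3\kappa)}\right)^{1/24}\\
\times\exp\left(-\frac{\tau^6(1-\kappa)^3(32-33\kappa+9\kappa^2)}{48\,\kappa^9}\right)\big(1+O(\sigma^{-4/3})\big).
\end{multline*}
\end{cor}

\begin{cor}\label{ldp}
For all $0=\tau_1<\dots<\tau_n$ and all $a\in\R^n$,
\[
\lim_{\rho\to\infty}\rho^{-6}\log P(\rho\tau,\rho^2a)=-\inf\{I(\tau,c):\ c_j>0,\ a_j(\tau,c)\le a_j\text{ for all }j\}.
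\]
\end{cor}

\begin{remark}
As $\kappa\to1$, the logarithm of the formula in Corollary \ref{two} exceeds twice that of \eqref{TW} by $(\sigma^4+\sigma)/(16\tau^2)+\dots$. This agrees with the term $\tau^{-2}(\frac{\sigma^2}4+\frac1{8\sigma}+\dots)^2$ given by \cite{AvM,Wi}, and checks both the exponent and the prefactor.
\end{remark}

The proofs are completed in Section \ref{secint}. Implied constants depend only on $n$, $\delta_0$ and constants already chosen.

\subsection{The spectral curve}

Put $X_t=X-2tL$. Equations \eqref{weq} and \eqref{aeq} say that $X_{\tau_j}=b_j+O((w-w_j)^2)$. Therefore $X\,\d L$ has no residues, and $\d S=-X\,\d L$ defines a rational function $S$. We normalize it by $S=q_0(L)+O(1/L)$ at $w=\infty$. Expanding at $w_j$ gives, with a real constant $\nu_j$,
\begin{equation}\label{Sexp}
S=q_j(L)+\nu_j+H_jL^{-1}+\wt H_jL^{-2}+O(L^{-3}).
\end{equation}
Put $\nu_0=0$ and
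\[
\vec h(w)=\Big(1,\frac{\sqrt{c_1}}{w-w_1},\dots,\frac{\sqrt{c_n}}{w-w_n}\Big)^{\!\T},\qquad\vec\psi=\frac{\vec h}{\sqrt{L'}}.
\]
Since $\vec h(w)^\T\vec h(w')=(L(w)-L(w'))/(w-w')$, the vectors $\vec\psi(w)$ at the $n+1$ preimages $w\in L^{-1}(\lambda)$ are the columns of a complex orthogonal matrix. The \emph{dilations} are the maps $(\tau,c)\mapsto(\rho\tau,\rho^2c)$. Under them $w,L$ have weight $1$, $X,b$ have weight $2$, and $S$ has weight $3$.

\begin{lemma}\label{var}
We have $-\d I=\sum_j(H_j\,\d b_j+2\wt H_j\,\d\tau_j)$. For a variation of $c$ at fixed $\tau$ and $w$, we have $L'\delta X-X'\delta L=\sum_jh_j^2\,\delta b_j$.
\end{lemma}

\proof The variation of $S$ at fixed $L$ is $\Omega=\delta S+X\delta L$. It is rational, vanishes at infinity, and has poles only at the $w_j$, where its expansion is the variation of \eqref{Sexp}. For two variations, the residue theorem applied to $\Omega_1\,\d\Omega_2$ says that the form $\sum(H_j\,\d b_j+2\wt H_j\,\d\tau_j)$ is closed. It has weight $6$, so Euler's formula gives the primitive $-I$. If $\delta\tau=0$, then $\Omega=\sum c_j\delta b_j/(w-w_j)$, and $-\Omega'=L'\delta X-X'\delta L$. \QED

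For $w\in\H$ define real numbers $t(w)$, $x(w)$ by $X=x+2tL$, and put
\[
Y(w)=X'(w)-2t(w)L'(w),\qquad Z(w)=\frac{\im L}{\im w}=\|\vec h\|^2,\qquad N(w)=|Y|\,\im w\,\im L .
\]
The number $N(w)$ is the large parameter of the problem near $w$. The real poles $w_j$ divide $\R$ into \emph{arcs} numbered $0,\dots,n$, on each of which $L$ increases from $-\infty$ to $\infty$.

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(a)] The functions $t$, $x$ and $\re(S+tL^2+xL)$ extend continuously to $\R$, with $t(w_j)=\tau_j$ and $x(w_j)=b_j$. On the arcs $t=X'/2L'$ and $t'\ge1/L'$.
\item[(b)] We have $|Y(w)|\ge2(\im w)^2/|w-w_*|$ for some $w_*\in[w_1,w_n]$ depending on $w$. Moreover $Y$ avoids the negative imaginary axis. We fix $\sqrt Y$ by $|\arg\sqrt Y-\frac\pi4|<\frac\pi2$.
\item[(c)] Let $w_0\in\H$, $t_0=t(w_0)$ and $\hat w=(w-\re w_0)/\im w_0$. The functions
\[
\hat L(\hat w)=\frac{L-\re L(w_0)}{\im L(w_0)},\qquad\hat X(\hat w)=\frac{X_{t_0}-x(w_0)}{|Y(w_0)|\im w_0}
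\]
form a normal family on $\H$ as $w_0,\tau,c$ vary. All limits satisfy $|\hat X'(i)|=1$ and have $\hat L$ nonconstant.
\end{enumerate}
\end{lemma}

\proof (a) Near $w_j$ we have $t-\tau_j=\im X_{\tau_j}/(2\im L)=O(|w-w_j|^3)$ and $x-b_j=O(|w-w_j|^2)$. With \eqref{Sexp} this gives the continuity. The function $X'_{\tau_j}=2(t-\tau_j)L'$ increases across the two arcs adjacent to $w_j$ and vanishes at $w_j$. So $t-\tau_j$ has the sign of $w-w_j$ on those arcs, and hence on all arcs. Differentiating $X'=2tL'$ gives $t'L'=1+2\sum(t-\tau_j)c_j(w-w_j)^{-3}\ge1$.

(b) Taking divided differences at $w,w_0,\bar w_0$ gives
\[
X_{t_0}(w)-x(w_0)=(w-w_0)(w-\bar w_0)\,\Xi(w),\qquad\Xi(w)=1+2\sum_j\frac{(t_0-\tau_j)c_j}{|w_0-w_j|^2(w-w_j)}.
\]
Choose $w_*$ so that $(t_0-\tau_j)(w_j-w_*)\le0$ for all $j$. Then $\im[(w-w_*)\Xi(w)]\ge\im w$ on $\H$, and $Y(w_0)=2i\im w_0\,\Xi(w_0)$.

(c) The Schwarz--Pick lemma, applied to $w-w_*$ and $(w-w_*)\Xi$, bounds $\hat X$. In the disc model $\hat L$ is $z$ times a Blaschke product of degree $n$, so its limits are nonconstant. \QED

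Until Section \ref{secfar} we assume $T\le K\sqrt s$, where $K$ is an arbitrary constant; for $n=1$ we put $T=\sqrt s$. The relevant scales are
\[
d=(Ts)^{1/3},\qquad\Lambda=s/d,\qquad s^{1/3}\lesssim d\lesssim\sqrt s\lesssim\Lambda .
\]

\begin{lemma}\label{size}
\begin{enumerate}
\item[(a)] We have $w_j=O(d)$ and $w_{j+1}-w_j\asymp d$.
\item[(b)] For $R$ large and $|\lambda|\ge R\Lambda$, the preimages of $\lambda$ are $w^0\approx\lambda$ and $w^k\approx w_k$, $1\le k\le n$. For $k,l\ge1$,
\[
S(w^0)-S(w^k)=-\tfrac13\lambda^3(1+O(R^{-1})),\quad S(w^k)-S(w^l)=\tau_{lk}\lambda^2(1+O(R^{-1})).
\]
\item[(c)] Every $r=r_j$ satisfies $\im L(r)\gtrsim\sqrt s$, $|L(r)|\lesssim\Lambda$ and $N(r)\gtrsim sd$.
\item[(d)] If $\im L(w)\gtrsim\sqrt s$ and $|L(w)|\lesssim\Lambda$, then $N(w)\gtrsim d^7/s^2\gtrsim s^{1/3}$.
\end{enumerate}
\end{lemma}

\proof (a) The trial point $w_j=\tau_j+jd$ gives $\min U\lesssim sd^2$. Each term of $U$ obeys this bound.

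(b) As functions of $w/d$, both $L/\Lambda$ and $(X+2C)/d^2$ are rational with bounded coefficients and separated poles. So is $(S-2CL)/(sd)$, up to an additive constant. Expand at the poles, using $T\Lambda=d^2$.

(c) We have $\sum c_j(r-w_j)^{-2}=-1$. No single term can dominate, so $|r-w_j|\gtrsim d$ for all $j$. Also $|r-w_j|\le\sqrt C$ for some $j$, whence $|L(r)|\lesssim\Lambda$. Some term has negative real part, and for that term $|r-w_j|\le\sqrt2\im r$. Hence $\im r\gtrsim d$, $|r-w_*|\lesssim\im r$ and $\im L(r)\ge\im r+c_j/(2\im r)$. Now use Lemma \ref{geom}(b).

(d) Here $|w-w_j|\gtrsim d$ and $|w|\lesssim\Lambda$. So $Z\lesssim s/d^2$ and $\im w\gtrsim d^2/\sqrt s$. Lemma \ref{geom}(b) gives $N\gtrsim(\im w)^3\sqrt s/\Lambda\gtrsim d^7/s^2$. \QED

\section{Bases adapted to the spectral curve}

For $\lambda=p+iy\in\H$ consider the continuous function on $\overline\H$
\[
\Phi(w;\lambda)=\re\big[S+X(L-\lambda)-t(L-\lambda)^2\big]=\re\big[S+t(L^2-\lambda^2)+x(L-\lambda)\big],
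\]
where $S,X,L,t,x$ are evaluated at $w$. We have
\[
\d\Phi=\re(L-\lambda)\,\d x+\re(L^2-\lambda^2)\,\d t,\qquad\d x+2L\,\d t=Y\,\d w .
\]
As $Y\neq0$, the critical points of $\Phi$ in $\H$ are exactly the preimages of $\lambda$. A simple preimage $w$ is a saddle, with Hessian $\re(L'Y\d w^2)$ and value $\Phi_w:=\re S(w)$. On $\R$,
\begin{equation}\label{bdry}
\d\Phi=\big(y^2-(L-p)^2\big)\,\d t .
\end{equation}
So on arc $k$ there is one local minimum $\alpha_k$, at $L=p-y$, and one local maximum $\beta_k$, at $L=p+y$. When $|w|$ is large compared with $|\lambda|$ and the parameters, $\pa\Phi/\pa\re w\sim-|w|^2$.

We may therefore work in a large rectangle $\Pi\subset\overline\H$ resting on $\R$, of size polynomial in $s$ and $|\lambda|$, with the following properties. Along its top $\Phi$ decreases. On its left side $\Phi$ is far above all critical values, and on its right side far below them. The \emph{valleys} are the $\alpha_k$ and the right side. The \emph{peaks} are the $\beta_k$ and the left side. They alternate along $\pa\Pi$.

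We identify $V$ with the homology of $\Pi$ relative to the valleys, with $u_k$ the class of a path from $\alpha_k$ to the right side. Intersection gives a perfect pairing with the homology relative to the peaks.

From any point not on the left side one can \emph{descend} to a valley. Follow a gradient line, continuing downhill through any saddle it meets. When it is very close to $\pa\Pi$, join it to $\pa\Pi$ with a negligible change of $\Phi$, and go downhill along $\pa\Pi$. Similarly one can \emph{ascend} to a peak.

Suppose that $\lambda$ is not a critical value of $L$. A \emph{frame} is a choice, for each preimage $w$, of a path $G_w$ between two valleys along which $\Phi$ has its only global maximum at $w$, and this maximum is nondegenerate. The orientation of $G_w$ fixes $\sqrt{L'(w)}$ by the rule $\im(\sqrt{L'}\sqrt Y\,\dot w)>0$.

\begin{lemma}\label{frames}
Frames exist, their classes form a $\mathbb Z$--basis of the integer homology, and the same classes form a frame for nearby $\lambda$. A class represented by paths in $\{\Phi\le\varphi\}$ is a combination of the $G_w$ with $\Phi_w\le\varphi$. Two frames with the same orientations satisfy
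\begin{equation}\label{adm}
G'_w=G_w+\sum_{\Phi_{w'}<\Phi_w}n_{ww'}G_{w'} .
\end{equation}
\end{lemma}

\proof Descend from each saddle in both directions to get $G_w$, and ascend in both directions to get $G^w$. The paths $G_w$ and $G^w$ meet only at $w$, transversally. For $w'\ne w$, the paths $G_w$ and $G^{w'}$ are disjoint unless $\Phi_{w'}<\Phi_w$. So the intersection matrix of any frame with the $G^{w'}$ is triangular with diagonal entries $\pm1$. This gives the basis property and the last two claims. The defining conditions are open in $\lambda$. \QED

A basis, together with a choice of the signs of $\sqrt{L'}$, is \emph{admissible} if it is related to a frame by \eqref{adm}. For $E\in V$ let $\hgt E$ be the largest $\Phi_w$ such that $G_w$ occurs in $E$. It does not depend on the frame, and it is at most the maximum of $\Phi$ on any representative of $E$. Locally in $\lambda$ it is the maximum of a fixed set of the harmonic functions $\Phi_w$. In particular, on a connected set where the $\Phi_w$ are distinct, $\hgt E$ is always the same one of them.

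We shall use twice the cubic model $S=-L^3/3$. With $L=p+\xi+i\eta$, it has
\begin{equation}\label{cubic}
\Phi=\re q_0(\lambda)+\xi(y^2-\eta^2)-\xi^3/3 .
\end{equation}
On the half--line $\eta=y+\xi$, $\xi\ge-y$, this equals $\re q_0(\lambda)-\frac23\xi^2(3y+2\xi)$, which is maximal at $L=\lambda$. Adding a real quadratic polynomial in $L$ to $S$ changes $\Phi$ only by a function of $\lambda$.

\begin{lemma}\label{real}
There is $y_0\asymp\sqrt s$ with the following property. For $|y|\le y_0$ let $w^{(k)}(\lambda)$ be the preimage that lies on arc $k$ when $y=0$. Then, for $0<y\le y_0$, the basis that assigns $u_k$ to $w^{(k)}$ is admissible, with $\sqrt{L'}>0$ on $\R$. For $|p|\lesssim\Lambda$ we have $\Phi_{w^{(k)}}-\Phi_{w^{(k+1)}}\gtrsim sd$.
\end{lemma}

\proof By Lemma \ref{size}(c), the $w^{(k)}$ are analytic for $|y|<4\rho$, with $\rho\asymp\sqrt s$. Put $t_k=(X'/2L')(w^{(k)})$ and $D=S(w^{(k)})-S(w^{(k+1)})$, so that $D''=2(t_{k+1}-t_k)$. By \eqref{bdry} with $y=0$,
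\[
D(p)=\int_p^\infty(\xi-p)^2t_k'(\xi)\,\d\xi+\int_{-\infty}^p(\xi-p)^2t_{k+1}'(\xi)\,\d\xi>0 .
\]
If $|p|\lesssim\Lambda$, a small interval of length $\asymp d$ around $w_{k+1}$ contributes at least $\int(L-p)^2\d w/L'\gtrsim sd$.

The function $t_k'$ is a rational function of $w^{(k)}$ of bounded degree, so it has bounded valence. Cartwright's theorem \cite[Ch.~2]{Ha} states that a $q$--valent function $\sum\gamma_jz^j$ in the unit disc is bounded by $A(q)\max_{j\le q}|\gamma_j|\,(1-|z|)^{-2q}$. After normalization such functions therefore form a normal family with nonzero limits. Hence
\[
\rho\max_{|\lambda-p|\le\rho}|t_k'|\lesssim\int_{p+\rho}^{p+2\rho}t_k',
\]
and likewise for $t_{k+1}'$ with the interval to the left of $p$. Since $t_k(+\infty)=t_{k+1}(-\infty)$, it follows that $|D''|\lesssim D(p)/\rho^2$ for $|\lambda-p|\le\rho$. As $D'(p)$ is real, $\re D(p+iy)\ge D(p)/2$ when $|y|\le y_0$, a small multiple of $\rho$.

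The order of the $\Phi_w$ is thus constant in the strip, and it suffices to check admissibility for fixed $p$ as $y\to0$. Near $w^{(k)}$, the function $\Phi$ is then a positive multiple of \eqref{cubic} to leading order, up to a constant. Go from $\alpha_k$ along the half--line until $\xi=2y$, drop vertically to $\R$, and continue to the right. This path represents $u_k$ and has its maximum at $w^{(k)}$, because $D(p)>0$. There $\dot w$ and $\sqrt Y$ both have argument close to $\pi/4$, so $\sqrt{L'}$ is the positive branch. \QED

For $|\lambda|\ge R\Lambda$ we choose $\sqrt{L'}$ so that $\vec\psi(w^k)\to e_k$ as $\lambda\to\infty$, and write $\Phi_k=\Phi_{w^k}$.

\begin{lemma}\label{far}
If $R$ is large and $|\lambda|\ge2R\Lambda$, the right, middle and left bases are admissible for $\arg\lambda$ in $(0,0.4\pi]$, $[0.3\pi,0.7\pi]$ and $[0.6\pi,\pi)$ respectively. The $k$-th vector is assigned to $w^k$.
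\end{lemma}

\proof First fix the parameters and let $\lambda\to\infty$ on a ray of argument $\vartheta$. We have three bounds.
\begin{enumerate}
\item If $\vartheta<3\pi/4$, then $\beta_{k-1}\to w_k$. Representing $v_k$ by a real interval gives $\hgt v_k\le\re q_k+o(|\lambda|^2)$.
\item If $\vartheta>3\pi/4$, then $\beta_l\to w_l$ for $l\ge1$, and $\re q_l$ decreases with $l$. Representing $u_k$ by a real half--line gives $\hgt u_k\le\re q_k+o(|\lambda|^2)$ for $k\ge1$.
\item If $\vartheta\ne\pi/4$, the half--line considered after \eqref{cubic} stays at distance $\gtrsim|\lambda|$ from $0$. Lift it to the sheet $w\approx L$, follow it to a height that is a large multiple of $|\lambda|$, and then go right. On it \eqref{cubic} holds up to $o(|\lambda|^3)$. It starts at $\alpha_0$ if $\vartheta>\pi/4$ and at $\alpha_n$ if $\vartheta<\pi/4$. So $\hgt u_0$, respectively $\hgt u_n$, is at most $\re q_0+o(|\lambda|^3)$.
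\end{enumerate}
In addition, for $\vartheta\in(\frac\pi4,\frac\pi2)$ the value $\Phi_0$ is the largest, so $\hgt u_n\le\Phi_0$. For $\vartheta\in(\frac\pi2,\frac{3\pi}4)$ we have $\Phi_0<\Phi_1<\dots<\Phi_n$ and $u_k=u_0+v_1+\dots+v_k$.

Heights are among the $\Phi_l$. Hence each of the three bases $(E_k)$ satisfies
\begin{equation}\label{htb}
\hgt E_k\le\Phi_k
\end{equation}
far out on every ray of its sector, except possibly for $\vartheta=\frac\pi6,\frac\pi4,\frac\pi2,\frac{3\pi}4,\frac{5\pi}6$. By Lemma \ref{size}(b), the $\Phi_l$ are distinct for $|\lambda|\ge R\Lambda$ outside thin sectors around these five rays. So \eqref{htb} holds throughout that region.

Through a point of a thin sector, draw a short segment crossing the sector. By Lemma \ref{size}(b), its direction can be chosen so that every $\Phi_l-\Phi_k$, $l\ne k$, is strictly monotone on it. Then $\hgt E_k-\Phi_k$ has no positive local maximum on the segment, and it is nonpositive at the ends. So \eqref{htb} holds in the thin sectors too.

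Now expand $E_k$ in a frame near a given point. If $G_{w^l}$ occurs with $l\ne k$, then $\Phi_l\le\Phi_k$ on a neighbourhood, and so $\Phi_l<\Phi_k$ by the maximum principle. The transition matrix is therefore triangular. It is unimodular, so its diagonal entries are locally constant signs. They equal $+1$ for the left basis, by Lemma \ref{real}. They equal $+1$ for the other two, since the changes of basis on the rays $\vartheta=\frac{2\pi}3,\frac\pi3$ have the form \eqref{adm}. \QED

\section{Solution of the Riemann--Hilbert problem}

\begin{prop}\label{est}
Under \eqref{hyp}, Problem \ref{RHP} is solvable for large $s$. There are functions $\Theta_j$, $\wt\Theta_j$ of $(\tau,c)$, of weights $-2$ and $-1$, such that for $T\le K\sqrt s$
\[
\pa_{b_j}F=H_j+\Theta_j+O(s^{-1}d^{-3}),\qquad\pa_{\tau_j}F=2\wt H_j+\wt\Theta_j+O(d^{-4}).
\]
Here $\pa_{\tau_j}$ is taken at fixed $b$. For $T\gtrsim\sqrt s$ the first formula holds with error $O(s^{-5/2})$.
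\end{prop}

It suffices to prove this along a subsequence of any given sequence of parameters with $s\to\infty$. We may thus assume that the normalized functions of Lemma \ref{geom}(c) converge at each $r_j$. We may also assume that the hyperbolic distances between the $r_j$, and between the $L(r_j)$, converge in $[0,\infty]$.

We construct a piecewise analytic invertible map $\P(\lambda):V\to\C^{n+1}$, with $\P(\bar\lambda)=\overline{\P(\lambda)}$. Whenever a basis $(E_w)$ is specified, we put
\begin{equation}\label{out}
\P(\lambda)E_w=\vec\psi(w)\,\e^{S(w)},\qquad w\in L^{-1}(\lambda).
\end{equation}
For $|\lambda|>3R\Lambda$ we use the sector bases. For $|\lambda|<3R\Lambda$ and $|y|<y_0$ we use the basis of Lemma \ref{real}. It remains to treat the \emph{central region} $|\lambda|\le3R\Lambda$, $y\ge y_0$.

\subsection{The central region}

Around each group of critical values $L(r_j)$ whose mutual hyperbolic distances tend to $0$, take a disc $\mathcal D$ of small fixed hyperbolic radius. By Lemma \ref{size}(c), we may assume that these discs are disjoint and lie inside the central region. At preimages of points outside the discs, $|\hat L'(i)|=|L'|/Z=\|\vec\psi\|^{-2}$ is bounded below, by Lemma \ref{geom}(c) and Hurwitz's theorem. So $\vec\psi$ is bounded there. The same holds over $\mathcal D$, except for the clusters of preimages near the critical points.

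Let $w_0$ be either an isolated preimage (put $m=1$), or a critical point at which the limit of $\hat L$ has local degree $m\ge2$. With $t_0=t(w_0)$, put
\[
f(w;\lambda)=S+X(L-\lambda)-t_0(L-\lambda)^2,\qquad\d f=(L-\lambda)\,\d X_{t_0}.
\]
Then $\Phi-\re f=(t_0-t)\re(L-\lambda)^2$. Fix a large constant $\varrho$, and let $z$ be a suitable large complex multiple of $\hat w-i$. By Lemma \ref{geom}(c), both $\Phi$ and $\re f$ have the form
\begin{equation}\label{model}
\varphi+N_0\Big[\re\Big(\frac{z^{m+1}}{m+1}-\mu z\Big)+\text{error}\Big],\qquad|z|\le\varrho^2,\quad|\mu|\le1.
\end{equation}
Here $\varphi=\re f(w_0;\lambda)$, $N_0\asymp N(w_0)$, and $\mu$ is a multiple of $\lambda-L(w_0)$. The error is as small as we wish in $C^2$. For clusters we scale $z$ so that $|\mu|\le1$ corresponds to $\mathcal D$; this is where $\mathcal D$ must be small.

We call $B=\{|z|\le\varrho\}$ a \emph{cell}. For given $\lambda$ we take one cell for each cluster (if $\lambda\in\mathcal D$) and one for each remaining preimage. The scales are chosen so that the larger discs $|z|\le\varrho^2$ are disjoint. Put $\omega_B=3N_0\varrho^{m+1}$ and write $\varphi_B$ for $\varphi$. By \eqref{model}:
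\begin{itemize}
\item on $B$, both $\Phi$ and $\re f$ are within $\omega_B$ of $\varphi_B$;
\item $\Phi$ drops by at least $10\,\omega_B$ along gradient lines that cross $\varrho\le|z|\le\varrho^2$.
\end{itemize}
By Lemma \ref{size}(d), all $\omega_B$ are at least $2\eta_0$, where $\eta_0$ is a small multiple of $d^7/s^2\gtrsim s^{1/3}$. We call a quantity \emph{negligible} if it is $O(s^{O(1)}\e^{-\eta_0})$.

Let $V_B$ be the homology of $B$ relative to the $m+1$ \emph{low points} $z^{m+1}=-\varrho^{m+1}$. It has dimension $m$. Represent its classes by pairs of radii, and prolong them by descending from the low points. This defines a map $\iota:\bigoplus_BV_B\to V$.

\begin{lemma}\label{gap}
The map $\iota$ is an isomorphism. Let $\iota'$ be constructed with the same system of cells at a point $\lambda'$ for which $\sup_\Pi|\Phi(\cdot;\lambda)-\Phi(\cdot;\lambda')|$ is a small multiple of $\eta_0$. Then $\iota^{-1}\iota'-\Id$ has bounded entries, and its block from $V_B$ to $V_{B'}$ vanishes unless
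\begin{equation}\label{gapin}
\varphi_B-\varphi_{B'}\ge2(\omega_B+\omega_{B'}).
\end{equation}
\end{lemma}

\proof Construct dual paths at $\lambda$ from the radii to the points $z^{m+1}=\varrho^{m+1}$, prolonged by ascending. Compare them with the descending paths at $\lambda$ or $\lambda'$.

For the same cell, the prolongations are separated from the opposite paths by the values of $\Phi$. So the pairing is the perfect local one.

If a descending path from $B$ meets an ascending path from $B'\ne B$, we obtain a path from $B$ to $B'$. Outside the two cells $\Phi$ decreases on it, up to a small multiple of $\eta_0$. It crosses both annuli along gradient lines, which gives \eqref{gapin}.

Thus $\iota$ and $\iota'$, followed by the pairing, both equal the identity plus blocks satisfying \eqref{gapin}. Such blocks form a nilpotent algebra. The entries are bounded because there are only finitely many classes of paths between valleys. \QED

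Define $\wt\P(\lambda)$ on $\bigoplus V_B$ by \eqref{out} when $m=1$. When $m\ge2$, define it by
\begin{equation}\label{lap}
\wt\P(\lambda)\sigma=\frac1{i\sqrt{2\pi}}\int_\sigma\e^{f(w;\lambda)}\,\vec h(w)\sqrt{X'_{t_0}(w)}\,\d w,\qquad\sigma\in V_B,
\end{equation}
where the square root equals $\sqrt Y$ at $w_0$. Then $\wt\P$ is analytic in all of $\mathcal D$. Cut the central region by the circles $\pa\mathcal D$ and by a square grid, so fine that Lemma \ref{gap} applies to adjacent pieces. The number of pieces is polynomial in $s$, and is bounded if $T\asymp\sqrt s$. On each piece put $\P=\wt\P\iota^{-1}$, with $\iota$ taken at one point of the piece.

\smallskip
\emph{Jumps on $\pa\mathcal D$.} Here all saddles are simple and uniformly separated. Let $G_w$ be the frame given by cells with $m=1$. For $w$ in a cluster, stop the two halves of $G_w$ where they leave the cluster cell $B$. Join the ends along $\pa B$ to the nearest low points, obtaining $\sigma_w\in V_B$. By \eqref{model}, the class $\iota\sigma_w-G_w$ is represented by paths in $\{\Phi\le\Phi_w-\eta_0\}$. By Lemma \ref{frames}, replacing $G_w$ by $\iota\sigma_w$ in \eqref{out} produces a negligible jump.

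Again by \eqref{model}, Laplace's method applies to \eqref{lap} on $\sigma_w$, uniformly on $\pa\mathcal D$. Since $f''=L'X'_{t_0}$ at the saddle, our orientation rule gives
\[
\wt\P\sigma_w=\e^{S(w)}\big(\vec\psi(w)+\vec\psi_1(w)+O(N_0^{-2})\big),
\]
where $\vec\psi_1=O(N_0^{-1})$ is the first Laplace correction. By orthogonality,
\begin{equation}\label{J}
\P_{\rm in}\P_{\rm out}^{-1}=\1+J_1+O((sd)^{-2}),\qquad J_1=\sum_{w\text{ in clusters}}\vec\psi_1(w)\vec\psi(w)^\T=O((sd)^{-1}).
\end{equation}

\emph{Jumps on the grid.} The function $\e^{-\sum_wS(w)}\det\wt\P$ is analytic in $\mathcal D$ and close to a constant $\pm1$ on $\pa\mathcal D$. So $\wt\P$ is invertible in $\mathcal D$. The $B$--columns of $\wt\P$ are $O(s^{O(1)}\e^{\varphi_B+\omega_B})$. The $B$--rows of $\wt\P^{-1}$ are $O(\e^{-\varphi_B+\omega_B})$. Outside the discs this is clear from \eqref{out}. It holds on $\pa\mathcal D$ by Laplace's method, and inside $\mathcal D$ by the maximum principle, since $\varphi_B$ is the real part of an analytic function of $\lambda$. By \eqref{gapin}, all jumps across the grid are negligible.

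\smallskip
\emph{The other jumps.} On the lines $|y|=y_0$, and on the part of the circle $|\lambda|=3R\Lambda$ between them, both bases are admissible and the $\Phi_w$ differ by $\gtrsim sd$. So the jumps are negligible. On the four rays they are $\1+O(\e^{-{\rm const}\cdot T|\lambda|^2})$, by Lemma \ref{size}(b), and $T\Lambda^2=sd$.

On the rest of the circle, expand the sector basis as $E_k=\sum n_{kl}G_{w^l}$. We claim that $n_{kl}\ne0$ with $l\neq k$ forces $\Phi_k-\Phi_l\ge\eta_0$, which makes this jump negligible too. Suppose not. By Lemma \ref{size}(b), we can move $\lambda$ by $O(\eta_0/d^2)\ll\Lambda$, keeping $|\Phi_k-\Phi_l|<\eta_0$, until $\Phi_l>\Phi_k$. Do so in steps to which Lemma \ref{gap} applies. A step changes $n_{kl}$ only through coefficients $n_{kj}$ with $\Phi_j\ge\Phi_l+2\eta_0>\Phi_k$, and these vanish by Lemma \ref{far}. So $n_{kl}$ is still nonzero at the end, contradicting Lemma \ref{far}.

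\subsection{Distant times}\label{secfar}

Now let $T\ge K\sqrt s$ with $K$ large. The trial point in Lemma \ref{size}(a) and equation \eqref{weq} give $w_j=\tau_j+O(s/T)$. For $|w-w_j|\lesssim\sqrt s$,
\[
L=w-\frac{c_j}{w-w_j}+O(s/T),\qquad X_{\tau_j}+\tau_j^2=(w-\tau_j)^2-2c_j+O(s^{3/2}/T).
\]
Take $R$ from the construction for $n=1$. Over the disc $|\lambda-\tau_j|\le3R\sqrt s$, two sheets of the curve converge after rescaling, as $K\to\infty$, to the curve for $n=1$. The construction for $n=1$ uses finitely many pieces, finitely many contours $\sigma$, and strict inequalities. It therefore persists for large $K$. We apply it to the span of $u_{j-1},u_j$. We assign the vectors $v_k$ ($k<j$) and $u_k$ ($k>j$) to the preimages near $w_k$, by \eqref{out}.

Outside these $n$ discs we use \eqref{out} with the strip bases. The lines $\gamma_j^\pm$ are placed through the points where the four rays meet the $j$-th circle. On them $X(w^0)-X(w^j)=\lambda_j^2+O(s)$, so that
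\[
S(w^j)-S(w^0)=\lambda_j^3/3+O(s|\lambda_j|).
\]
For $R$ large the jumps on these lines are $\1+O(\e^{-{\rm const}\cdot\sqrt s\,y^2})$. All the estimates above thus hold with $d=\Lambda=\sqrt s$, uniformly in $T$.

\subsection{Proof of Proposition \ref{est}}

We look for $\bR=\1+O(1/\lambda)$ such that $\bR\P$ has no jumps. The Cauchy operator has bounded norm on the union of the at most $2n$ circles $\pa\mathcal D$, and polynomially bounded norm on the whole contour. Keep at first only the jumps on the circles. The singular integral equation for $\bR$ is then block triangular, and by \eqref{J} its circle block is solved by a Neumann series. The other jumps are a negligible perturbation. So $\bR$ exists.

By \eqref{Sexp}, the entire map $\Psi=\e^{-\nu}\bR\P$, with $\nu={\rm diag}(\nu_j)$, has the required behaviour at infinity. Hence Problem \ref{RHP} is solvable. At infinity $\Gamma\sim\e^{-\nu}\bR M\e^{\mathbf S-Q}$, where $M$ has columns $\vec\psi(w^k)$ and $\mathbf S={\rm diag}\,S(w^k)$. Write $\bR\sim\1+\sum \bR_k\lambda^{-k}$ and $M=\1+M_1/\lambda+\dots$. The matrix $M^{-1}M'$ is antisymmetric, so \eqref{JMU} and \eqref{Sexp} give
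\[
\pa_{b_j}F=H_j+(\bR_1)_{jj},\qquad\pa_{\tau_j}F=2\wt H_j+(2\bR_2-\bR_1^2)_{jj}+\Tr(\bR_1[M_1,E_{jj}]).
\]
The circles have length $O(\Lambda)$. For $T\le K\sqrt s$ they also lie in $|\lambda|\lesssim\Lambda$, and $M_1=O(\Lambda)$. The Neumann series gives
\[
\bR_k=\sum_{\mathcal D}\oint_{\pa\mathcal D}\lambda^{k-1}J_1\frac{\d\lambda}{2\pi i}+O\big(\Lambda^k(sd)^{-2}\big),\qquad k=1,2,
\]
where the sum includes the conjugate discs. For $T\ge K\sqrt s$ we use only $k=1$.

Let $\Theta_j$, $\wt\Theta_j$ be the terms linear in $J_1$. They have weights $-2$, $-1$, and the errors are as stated. The same normalized choices remain valid when the parameters are dilated by any $\rho\ge1$. So $\Theta_j$ and $\wt\Theta_j$ are the limits of $\rho^2(\pa_{b_j}F-H_j)$ and $\rho(\pa_{\tau_j}F-2\wt H_j)$ along the dilation. In particular they do not depend on those choices. \QED

\section{Integration of the differential identities}\label{secint}

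Put $F_1=-\frac1{12}\sum_j\log(c_j|X'(r_j)|)$.

\begin{lemma}\label{genus1}
For a variation of $c$ at fixed $\tau$, we have $\sum_j\Theta_j\,\delta b_j=\delta F_1$.
\end{lemma}

\proof Near a cluster use the coordinate $\xi=X_{t_0}$. Put $\ell=\d L/\d\xi$ and $\alpha=h_j/\sqrt{X'_{t_0}}$. In the next two displays primes denote $\d/\d\xi$. Laplace's formula gives
\[
(\vec\psi_1)_j=\ell^{-1/2}\Big[-\frac12\Big(\frac{\alpha'}\ell\Big)'+\alpha\Big(\frac{\ell''}{8\ell^2}-\frac{5\ell'^2}{24\ell^3}\Big)\Big].
\]
Let $\oint$ denote the sum of the residues at all $2n$ zeros of $L'$. Then $\Theta_j$ is $\oint\alpha[\,\cdots]\,\d\xi$, with the bracket above. The primitive of $\alpha^2\d\xi$ is a M\"obius function of $w$. In terms of the Schwarzian derivative, this means $6\alpha'^2=(\alpha^2)''-\alpha^2\{w,\xi\}$. Integrating by parts, we get
\[
24\,\Theta_j=\oint\frac{\alpha^2}\ell\big((\log\ell)''-2\{w,\xi\}\big)\d\xi .
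\]
Return to the variable $w$, and put $\phi=\log L'$, $\chi=\log X'_{t_0}$, $\mathsf a=\delta X_{t_0}/X'_{t_0}$ and $\mathsf b=\delta L/L'$, with $t_0$ held fixed. By Lemma \ref{var},
\[
24\sum_j\Theta_j\delta b_j=\oint(\mathsf a-\mathsf b)(\phi''+\chi''-\phi'\chi')\,\d w .
\]
At the zeros $r$ of $L'$ we have $X'=X'_{t_0}$, so $\sum_r\log X'(r)=\oint\chi\phi'\,\d w$. Using $\delta\chi=\mathsf a'+\mathsf a\chi'$ and $\delta\phi=\mathsf b'+\mathsf b\phi'$, we get
\[
\delta\sum_r\log X'(r)=\oint\big(-\mathsf a\phi''+\mathsf b\chi''+(\mathsf a-\mathsf b)\phi'\chi'\big)\d w .
\]
The sum of the last two displays is $\oint(\mathsf a\chi''-\mathsf b\phi'')\d w$. The first term is regular at the $r$. The second is a rational function whose only other poles are the $w_k$, where $\mathsf b\phi''$ has residue $-2\delta c_k/c_k$. The sum is therefore $-2\sum\delta\log c_k$, which is the claim. \QED

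\noindent\emph{Proof of Theorem \ref{main}:} Put $\mathcal E=F+I-F_1-n\zeta'(-1)$.

\emph{Step 1: $\mathcal E\to0$ when $T\gtrsim\sqrt s$.} Multiply $c$ by a variable factor, keeping $\tau$ fixed. Differentiating the critical point equation of $U$, whose Hessian is at least ${\rm diag}(c_j)$, gives $\d w_j/\d\log s=O(s/T)$. Hence $\d b_j/\d\log s=O(s)$. By Proposition \ref{est} and Lemmas \ref{var} and \ref{genus1},
\begin{equation}\label{cpath}
\d\mathcal E/\d\log s=O(s^{-3/2}).
\end{equation}
Thus $\mathcal E(\tau,c)=\mathcal E(\tau,c')+O(s_0^{-3/2})$, where $c'=(s_0/s)c$ and $s_0$ is large and fixed.

As $s\to\infty$ we have $T\to\infty$, while $c'$ stays in a compact set. Take $\epsilon=1$ in Theorem \ref{thmK}. The off--diagonal blocks of $\mathcal F$ tend to $0$ in Hilbert--Schmidt norm, so $P$ factorizes into one--time distributions. Moreover $a_j+2c_j'\to0$, $H_j-c_j'^2\to0$, $|X'(r_j)|^2-4c'_j\to0$, and $\wt H_j-\tau_jH_j=O(T^{-3})$ by \eqref{weq}. So $I$ and $F_1$ split as well. By \eqref{TW}, $\limsup|\mathcal E(\tau,c')|$ tends to $0$ as $s_0\to\infty$.

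\emph{Step 2: $\sum(\Theta_j\d b_j+\wt\Theta_j\d\tau_j)=\d F_1$.} By Step 1, the function $\mathcal E(\rho\tau,\rho^2c)$ tends to $0$ locally uniformly as $\rho\to\infty$. By Proposition \ref{est} and Lemma \ref{var}, its differential tends locally uniformly to the difference of the two forms. That difference is therefore zero.

\emph{Step 3: the general case.} If $T\le\sqrt s$, multiply $\tau$ by a factor growing until $T=\sqrt s$, keeping $c$ fixed. As in Step 1, $\d w_j/\d\log T=O(d)$ and $\d b_j/\d\log T=O(d^2)$. Step 2 gives
\[
\d\mathcal E/\d\log T=O(d^2s^{-1}d^{-3}+Td^{-4})=O(s^{-4/3}T^{-1/3}).
\]
Since $T\ge\delta_0$, the total change is $O(s^{-4/3})$. If instead $T\ge\sqrt s$, increase $c$ until $s=T^2$. By \eqref{cpath} the change is $O(s^{-3/2})$.

In both cases we reach $T=\sqrt s$. From there we dilate to infinity. This changes $\mathcal E$ by $O(s^{-3/2})$, and the limit is $0$ by Step 1. \QED

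\noindent\emph{Proof of Corollary \ref{two}:} Take $c_1=c_2=c$ and $w_2-w_1=\tau/\kappa$. Equations \eqref{weq} and \eqref{aeq} give
\[
c=\frac{\tau^2(1-\kappa)}{2\kappa^3},\qquad-a_1=-a_2=\frac c2(8-5\kappa+\kappa^2).
\]
The latter is $\sigma$, and it decreases from $\infty$ to $0$ as $\kappa$ runs over $(0,1)$. Substitution gives $I=c^3(32-33\kappa+9\kappa^2)/6$. The equation $L'=0$ is quadratic in $(w-w_1)(w-w_2)$, and one finds
\[
|X'(r_1)X'(r_2)|^2=\tau^4\kappa^{-5}(1-\kappa)^2(3-\kappa)^2(4-3\kappa).
\]
Insert these values in \eqref{intro}. \QED

\noindent\emph{Proof of Corollary \ref{ldp}:} The lower bound follows from Theorem \ref{main} and the monotonicity of $P$ in $a$.

For the upper bound put $W(c)=C^2-2\min U$. Then $\pa W/\pa c_j=-a_j(\tau,c)$. The trial point $w_j=\tau_j+jC^{1/3}$ gives $W=C^2+O(C^{5/3})$. So for $0<\varepsilon<1$ the function $-\sum a_jc_j-W(c)+\varepsilon\sum\log c_j$ attains its maximum at some $c>0$, bounded uniformly in $\varepsilon$. There
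\[
a_j(\tau,c)=a_j-\varepsilon/c_j<a_j .
\]
The function $P$ is log--concave in $a$. Indeed, it is a limit of joint distribution functions of the top eigenvalue of the Hermitian Ornstein--Uhlenbeck process \cite{TW04}. That eigenvalue is a convex function of Gaussian variables. So Pr\'ekopa's theorem \cite{Pr} applies: marginals of log--concave functions are log--concave.

Bounding $F$ by its tangent plane, and using Theorem \ref{main} and Proposition \ref{est}, we get
\[
\limsup_{\rho\to\infty}\rho^{-6}F(\rho\tau,\rho^2a)\le-I(\tau,c)+\varepsilon\sum_jH_j/c_j .
\]
It remains to see that $H_j/c_j$ stays bounded as $\varepsilon\to0$. For this it is enough that the $w_j$ stay separated. Otherwise, along a subsequence, some maximal block $w_j,\dots,w_l$ with $j<l$ collapses. Subtract the $j$-th equation \eqref{weq} from the $l$-th. Indices inside the block contribute positively, and the others contribute at least $-o(1)$. Hence $w_l-w_j\ge\tau_l-\tau_j-o(1)$, a contradiction. \QED

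\end{document}
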